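\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\vt}{\vartheta}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Heun-to-hypergeometric reductions without a free parameter]
{Coverings yielding Heun-to-hypergeometric reductions without a free parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The coverings $\PP^1\to\PP^1$ that pull back a Gauss hypergeometric equation to a Heun equation are known when the transformation has a free parameter, and when the exponent differences $1/k,1/\ell,1/m$ have sum less than $1$. We treat the remaining case $1/k+1/\ell+1/m\ge1$, in which the degree is unbounded. For every finite monodromy group we prove a closed formula for the number of coverings with any given branching pattern. For the tetrahedral, octahedral, icosahedral and the three Euclidean types we list all branching patterns that are not realized. They form explicit infinite families and finitely many sporadic patterns, the largest of degree $36$. In particular, we determine the exponent differences of all Heun equations with projective monodromy contained in $A_4$, $S_4$ or $A_5$.
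\end{abstract}

\maketitle

\section{Context and overview}

A second-order Fuchsian equation on $\PP^1$ with three singular points reduces to the Gauss hypergeometric equation
\[
y''+\Big(\frac Cz+\frac{A+B-C+1}{z-1}\Big)y'+\frac{AB}{z(z-1)}\,y=0,
\]
and one with four singular points reduces to the Heun equation
\[
Y''+\Big(\frac cx+\frac d{x-1}+\frac{a+b-c-d+1}{x-t}\Big)Y'+\frac{abx-q}{x(x-1)(x-t)}\,Y=0 .
\]
For special rational functions $\varphi$, a substitution $Y(x)=\rho(x)\,y(\varphi(x))$ with a radical factor $\rho$ turns the first equation into the second. The problem is to find the coverings $\varphi\colon\PP^1_x\to\PP^1_z$ for which this happens.

Vidunas and Filipuk \cite{VF} found the 61 transformations that have a free parameter and whose monodromy is not cyclic or dihedral. The parametric cyclic and dihedral ones are in \cite{V}. If there is no free parameter, the hypergeometric equation has exponent differences $1/k,1/\ell,1/m$ with positive integers $k,\ell,m$. Van Hoeij and Vidunas \cite{HV} settled the hyperbolic case $1/k+1/\ell+1/m<1$, which has 366 Galois orbits of coverings.

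This article deals with $1/k+1/\ell+1/m\ge1$. Here no finite table is possible, because coverings of arbitrarily high degree occur. By Klein's theorem \cite{Kl}, this case includes all Heun equations with finite monodromy. Their classification is noted as missing in \cite[\S5.3]{VF}. It is known for Lam\'e equations, where three exponent differences equal $1/2$: see Beukers and van der Waall \cite{BW}, Dahmen \cite{Da}, Chen, Kuo and Lin \cite{CKL}, and Chou, Wang and Wu \cite{CWW}. We prove the following.
\begin{itemize}
\item[(i)] For $1/k+1/\ell+1/m>1$, a closed formula counts the coverings with any branching pattern that leads to a Heun equation (Theorem \ref{th:count}). Apparent singularities and non-Belyi coverings are included.
\item[(ii)] For the types $(2,3,3)$, $(2,3,4)$, $(2,3,5)$, we list all such patterns without a covering (Theorems \ref{th:poly} and \ref{th:int}).
\item[(iii)] We do the same for the types $(2,3,6)$, $(2,4,4)$, $(3,3,3)$ (Theorem \ref{th:euc}).
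\end{itemize}
Together with \cite{VF,V,HV}, this decides for every hypergeometric equation and every branching pattern whether the pattern gives a pull-back to a Heun equation. For finite cyclic and dihedral groups the decision is made by the formula; we do not tabulate its zeros. For the Euclidean types we count the coverings only when an exponent difference exceeds $1$. We do not compute the functions $\varphi$.

Parts (ii) and (iii) are cases of the Hurwitz existence problem. A number of our unrealizable patterns are known from \cite{VF,MP} or follow from the orbifold obstructions of Pascali and Petronio \cite{PP} and Pakovich \cite{Pa}. The new point is that the lists are complete. Adrianov and Kreines \cite{AK} recently constructed the tetrahedral dessins with three exceptional points, one fewer than here.

The proof of (i) rests on Malgrange's theta divisor \cite{Ma} and on Jimbo's asymptotics of the Painlev\'e VI tau function \cite{Ji}. We prove both in the form needed, because reducible and resonant cases are essential. Painlev\'e VI was used to count Lam\'e equations in \cite{CKL}, and the monodromy tuples we enumerate are those behind the algebraic Painlev\'e VI solutions \cite{Bo,LT}. The proof of (iii) uses Thurston's description of tilings by Hermitian lattices \cite{Th}; compare the enumeration in \cite{ES}.

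Section \ref{s:pull} translates coverings into vector bundles. Section \ref{s:main} states the results and proves the formula. Sections \ref{s:poly} and \ref{s:euc} prove (ii) and (iii). Section \ref{s:comp} compares the results with earlier classifications.

\section{Pull-backs and local exponents}\label{s:pull}

Fix a non-logarithmic hypergeometric equation with exponent differences $1/k$, $1/\ell$, $1/m$, where $k\le\ell\le m$. Its \emph{type} $(k,\ell,m)$ is \emph{spherical} or \emph{Euclidean} if $1/k+1/\ell+1/m$ is $>1$ or $=1$, respectively. The inverse of its Schwarz map is the quotient map $\pi$ by the projective monodromy group $G$. This is a finite rotation group of $S^2$ or a crystallographic group of $\CC$. Let $k(z)$ be the branching order of $\pi$ above $z$, called the \emph{order} of $z$. A \emph{$j$-fiber} of $\varphi$ is its fiber above a point of order $j$.

A point of branching order $e$ above $z$ has exponent difference $e/k(z)$ in the pulled-back equation. It can be made non-singular exactly when $e=k(z)$; otherwise we call it \emph{exceptional}. Thus $\varphi$ leads to a Heun equation exactly when it has four exceptional points.

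A \emph{datum} consists of points $z_1,\dots,z_4$ (not necessarily distinct), positive integers $e_i\ne k(z_i)$, and a degree $D$. Put
\[
\theta_i=e_i/k(z_i),\qquad \Theta=\theta_1^2+\dots+\theta_4^2,\qquad O_i=\pi^{-1}(z_i).
\]
A \emph{realization} is a covering of degree $D$ whose exceptional points are labeled $x_1,\dots,x_4$, with $x_i$ of branching order $e_i$ above $z_i$. Let $N$ be the number of realizations up to M\"obius transformations of $x$. The Hurwitz formula reads
\begin{equation}\label{eq:RH}
\theta_1+\theta_2+\theta_3+\theta_4-2=D\,(1/k+1/\ell+1/m-1).
\end{equation}
For spherical types we define $D$ by \eqref{eq:RH}, so $D=|G|(\sum\theta_i-2)/2$, and $N=0$ if $D\le0$. Let $E(z)$ be the sum of the $e_i$ with $z_i=z$. A datum is \emph{compatible} if $D$ is a positive integer, \eqref{eq:RH} holds, and $D-E(z)$ is a non-negative multiple of $k(z)$ for all $z$. Compatible data are the same as branching patterns with four labeled exceptional points.

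Until Section \ref{s:euc}, all proofs concern finite $G$. Identify $S^2$ with the set of lines in $\CC^2$, so that the antipode $-v$ is the line orthogonal to $v$. Let $M(v,\theta)\in SU(2)$ act on $v$ by $e^{-\pi i\theta}$ and on $-v$ by $e^{\pi i\theta}$. It rotates $S^2$ about $v$ through $2\pi\theta$. A \emph{configuration} is a tuple $(v_1,\dots,v_4)\in\prod O_i$ with
\[
M_1M_2M_3M_4=1,\qquad M_i=M(v_i,\theta_i).
\]
If a line $p$ is fixed by $M_i$ for all $i$ in a set $I$, put
\[
\delta_I(p)=\frac12\sum_{i\in I}\epsilon_i\theta_i,\qquad \epsilon_i=1\text{ if }v_i=p,\quad\epsilon_i=-1\text{ otherwise}.
\]
The product of these $M_i$ is $M(p,2\delta_I(p))$. We write $\delta$ when $I$ consists of all indices; then $\delta(p)$ is an integer. A configuration is \emph{admissible} if $\delta(p)<0$ for every line $p$ fixed by all $M_i$. If all $v_i$ lie on one axis $\pm p$, then $\delta(p)+\delta(-p)=0$, so the configuration is not admissible. Hence $G$ acts freely on the admissible configurations.

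Take $n\in\{3,4\}$ points $x_i$, standard loops around them, and pairs $(v_i,\theta_i)$ with $\theta_i\ge0$ and $\prod M_i=1$. The $M_i$ define a flat bundle on the punctured sphere. Extend it across $x_i$ by the local frame
\begin{equation}\label{eq:frame}
\xi^{-\theta_i/2}\,\mathbf e,\qquad \xi^{\theta_i/2}\,\mathbf e',
\end{equation}
where $\xi$ is a local coordinate and $\mathbf e,\mathbf e'$ span $v_i,-v_i$. We get a bundle $\mathcal E$ on $\PP^1$ with trivial determinant and a logarithmic connection $\nabla$. Its flat line subbundles come from the lines $p$ fixed by all $M_i$, and have degree $\delta(p)$ by \eqref{eq:frame}.

\begin{lemma}\label{lem:split}
Suppose $\delta(p)\le0$ for all lines $p$ fixed by all $M_i$. If $n=3$, then $\mathcal E$ is trivial. If $n=4$, then $\mathcal E$ is trivial or isomorphic to $\OO(1)\oplus\OO(-1)$. In the last case, $\nabla$ induces an isomorphism $L\to(\mathcal E/L)\otimes\Omega^1(\sum x_i)$ on $L=\OO(1)$.
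\end{lemma}
\begin{proof}
A line subbundle $L$ of positive degree is not flat, so the indicated map is non-zero. Comparing degrees gives $2\deg L\le n-2$.
\end{proof}

Put $(x_1,x_2,x_3,x_4)=(0,t,1,\infty)$. As $t$ and the loops move, the $G$-classes of admissible configurations form the sheets of a finite unbranched covering $\XX\to\CC\setminus\{0,1\}$. Let $d$ be the number of sheets. Every point of $\XX$ carries a bundle $\mathcal E$.

\begin{lemma}\label{lem:bij}
The realizations correspond bijectively to the points of $\XX$ at which $\mathcal E$ is non-trivial.
\end{lemma}
\begin{proof}
At such a point, $L$ defines a multivalued map $f$ to $S^2$ with monodromy in $G$. By Lemma \ref{lem:split}, $f$ is locally injective away from the $x_i$, and at $x_i$ both coordinates of a generator of $L$ in the frame \eqref{eq:frame} are units. So $f=\xi^{\theta_i}\cdot(\text{unit})$ in a coordinate centered at $v_i$, and $\varphi=\pi\circ f$ is a realization.

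Conversely, let $f=\pi^{-1}\circ\varphi$, and choose $x$ so that all $x_i$ are finite. The vector $(1,f)\,\big(f'\prod(x-x_i)\big)^{-1/2}$ has local monodromies $M(v_i,\theta_i)$, where $v_i=f(x_i)$. It is a section of the corresponding bundle $\mathcal E$, and its only zero is a simple one at $x=\infty$. So it spans a subbundle $L\cong\OO(1)$, which is not flat. Any flat subbundle maps non-trivially to $\mathcal E/L\cong\OO(-1)$, so the configuration is admissible. The two constructions are mutually inverse because $L$ is unique.
\end{proof}

\section{Main results: Enumeration and classification}\label{s:main}

For a configuration, define $\sigma^0\in[0,1]$ by $\tr M_1M_2=2\cos\pi\sigma^0$. Let $\sigma_{12}$ be the largest of $\sigma^0$ and the numbers $2\delta_{\{1,2\}}(p)$, where $p$ is fixed by $M_1$ and $M_2$. Define $\sigma_{34}$ likewise, and put
\[
\sigma=\max(\sigma_{12},\sigma_{34}).
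\]
If $\theta_1,\theta_2\notin\ZZ$, then $\sigma_{12}$ is $\theta_1+\theta_2$ for $v_1=v_2$, is $|\theta_1-\theta_2|$ for $v_1=-v_2$, and is $\sigma^0$ otherwise. We make the same definitions with the points taken in each of the three orders $12|34$, $13|24$, $14|23$. Each order has $d$ classes of admissible configurations.

\begin{theorem}\label{th:count}
For every spherical type and every datum,
\begin{equation}\label{eq:count}
N=\frac14\Big(d\,\Theta-\sum\sigma^2\Big),
\end{equation}
where the sum runs over the $3d$ classes of admissible configurations in the three orders. The same formula counts the realizations on any union of components of $\XX$, if $d$ and the sum are restricted to its sheets.
\end{theorem}

For instance, restricting to configurations whose rotations generate $G$ counts the pull-backs with projective monodromy exactly $G$.

Now let $G$ be tetrahedral, octahedral or icosahedral. Give each point with $\theta_i\notin\ZZ$ a \emph{letter}.
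\begin{itemize}
\item Type $(2,3,5)$: $A$, $B$, $T$, $H$ for $\theta_i\equiv\pm\frac15,\pm\frac25,\pm\frac13,\frac12\pmod1$.
\item Type $(2,3,4)$: $Q$, $V$ for $\theta_i\equiv\pm\frac14,\frac12$ in the $4$-fiber; $T$ in the $3$-fiber; $H$ in the $2$-fiber.
\item Type $(2,3,3)$: $V$ in the $2$-fiber; $T$ if $e_i\equiv1\pmod3$ in the first $3$-fiber or $e_i\equiv2$ in the second; $T'$ otherwise. Words that differ by exchanging $T$ and $T'$ are identified.
\end{itemize}
The \emph{class} of a datum with no integer $\theta_i$ is the word of its four letters. If no $\theta_i$ is a half-integer, we add the sign $+$ or $-$ according as the sum of the integers nearest to the $\theta_i$ is even or odd.

\begin{theorem}\label{th:poly}
A compatible datum of type $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$ with no integer $\theta_i$ is realizable, except in the following cases, where it is not.
\begin{itemize}
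\item[(a)] Its class is $AAAA^-$, $AAAB^-$, $BBBA^-$, $BBBB^-$, $AAAT^-$, $BBBT^+$, $QQQQ^-$ or $TVVV$.
\item[(b)] Its class and its exponent differences appear in one row of Table \ref{tab:fam}.
\item[(c)] It is one of the $15$ patterns of Table \ref{tab:spor}.
\end{itemize}
\end{theorem}

\begin{table}[ht]\small
\begin{tabular}{lp{4.7cm}p{6.1cm}}\hline
&Classes&Exponent differences\\\hline
I&$AABB^-$, $AATT^-$, $BBTT^-$, $QQTT^-$, $TTT'T'^-$, $QQVV$&$(x,x,y,y+1)$, $(x,x+1,y,y)$\\
II&$AAAH$, $BBBH$, $QQQH$, $TTTV$&$(x,x,x,\frac12)$, $(x,x,x+1,\frac12)$\\
III&$AABT^-$, $BBAT^+$, $QQVT$, $TTT'T'^+$&$(x,x,2x+1,\frac13)$, $(x,x+1,2x,\frac13)$,\newline $(x,x,2x,\frac23)$, $(x,x+1,2x+1,\frac23)$\\
IV&$AAAB^+$, $BBBA^+$, $QQQQ^+$&$(x,x,x,3x+1)$, $(x,x,x+1,3x)$,\newline $(x,x,x+1,3x+2)$\\
V&$TTTT^-$, $VVVV$&$(x,x,x,x+1)$\\
VI&$QQVV$&$(x,y,\frac12,\frac12)$\\
VII&$QHVV$, $VVVV$&$(x,\frac12,\frac12,\frac12)$\\\hline
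\end{tabular}\medskip
\caption{Unrealizable families. Here $x,y$ are real, and the $\theta_i$ are the absolute values of the entries, in the order of the letters. Points with equal letters may be permuted.}\label{tab:fam}
\end{table}

\begin{table}[ht]\small
\begin{tabular}{lrl}\hline
Type&$D$&Branching pattern\\\hline
$(2,3,5)$&4&$[2]_2=2+2=3+1$\\
&6&$[2]_3=2+2+2=[5]_1+1$\\
&10&$[2]_5=[3]_3+1=4+4+2$, or $6+3+1$, or $6+2+2$, or $4+3+3$\\
&12&$[2]_6=[3]_4=6+4+1+1$, or $7+3+1+1$\\
&24&$[2]_{12}=[3]_8=[5]_2+8+2+2+2$, or $[5]_2+6+4+2+2$\\
&36&$[2]_{18}=[3]_{12}=[5]_4+7+3+3+3$\\\hline
$(2,3,4)$&6&$[2]_3=4+2=[4]_1+1+1$\\
&8&$[2]_4=[3]_2+1+1=5+3$;\quad $[2]_4=5+1+1+1=[4]_2$\\
&16&$[2]_8=[3]_2+4+2+2+2=[4]_4$\\\hline
\end{tabular}\medskip
\caption{Sporadic unrealizable patterns. As in \cite{VF}, $[j]_n$ stands for $n$ non-exceptional points of order $j$. Alternatives refer to the last fiber.}\label{tab:spor}
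\end{table}

\begin{theorem}\label{th:int}
A compatible datum of type $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$ with some integer $\theta_i$ is realizable if and only if it has an admissible configuration and, up to relabeling, is not one of the following.
\begin{itemize}
\item[(a)] $\theta=(\frac12,\frac12,\frac12,n)$, and all $O_i$ are the $G$-orbit with six points.
\item[(b)] $G$ is tetrahedral, $z_1=z_2=z_4$ has order $3$, and $\theta$ is as in row {\rm IV} of Table \ref{tab:fam} with $x\in\frac13\ZZ\setminus\ZZ$.
\end{itemize}
\end{theorem}

The existence of an admissible configuration is an explicit condition here. If all $\theta_i$ are integers, their sum must be even and each must be less than the sum of the others. Otherwise let $S$ be the sum of the integer $\theta_i$. Then either the remaining $v_i$ can be put on one axis with $|\sum\epsilon_i\theta_i|\in\{S-2,S-4,\dots\}$, or there are three of them and $M_1M_2M_3=(-1)^S$ has a non-commuting solution. Those solutions are read off Table \ref{tab:pairs}.

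\begin{theorem}\label{th:euc}
A compatible datum of Euclidean type is realizable if and only if it does not appear in Table \ref{tab:euc}. In particular, every compatible datum of type $(3,3,3)$ is realizable.
\end{theorem}

\begin{table}[ht]\small
\begin{tabular}{lp{4.2cm}p{5.9cm}}\hline
Type&$(m\theta_1,\dots,m\theta_4)$&Condition\\\hline
$(2,3,6)$&$(9,1,1,1)$&$D=6\cdot4^a$\\
&$(7,3,1,1)$&$D=3\cdot2^a$\\
&$(8,2,1,1)$&$D=2\cdot3^b$\\
&$(7,2,2,1)$&$D=2\cdot3^b$ or $4\cdot3^b$\\
&$(5,3,2,2)$, $(4,4,3,1)$&$D=2^a3^b$\\
&$(4,4,2,2)$&exactly one $x_i$ in the $3$-fiber\\
&$(3,3,3,3)$&exactly one $x_i$ in the $2$-fiber\\
&$(5,3,3,1)$, $(4,3,3,2)$, $(3,3,3,3)$&no $x_i$ in the $2$-fiber, $D\equiv2\pmod4$\\
&$(5,4,2,1)$, $(5,3,3,1)$, $(4,3,3,2)$&all $x_i$ in the $6$-fiber, $D=12$\\\hline
$(2,4,4)$&$(5,1,1,1)$&$D=2^a$\\
&$(2,2,2\,|\,2)$&any $D$\\
&$(2,2,2,2\,|\,)$, $(3,1\,|\,2,2)$&$D\equiv4\pmod8$\\
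&$(3,2,2,1\,|\,)$&$D=8$\\\hline
\end{tabular}\medskip
\caption{Unrealizable Euclidean data, with integers $a,b\ge0$. A bar means that all $x_i$ lie in the two $4$-fibers, distributed as shown.}\label{tab:euc}
\end{table}

The rest of this section proves Theorem \ref{th:count}, by applying the residue theorem to a differential on $\XX$.

\subsection{Step 1: The differential}
Where $\mathcal E$ is trivial, let $A\,\dd x$ be the matrix of $\nabla$ in a global frame. It is traceless, with residue eigenvalues $\pm\theta_i/2$. The function $q=\frac12\tr A^2$ does not depend on the frame, and has the form
\begin{multline}\label{eq:q}
q=\frac{\theta_1^2}{4x^2}+\frac{\theta_2^2}{4(x-t)^2}+\frac{\theta_3^2}{4(x-1)^2}\\
+\frac{\theta_4^2-\theta_1^2-\theta_2^2-\theta_3^2}{4x(x-1)}+\frac{t(t-1)\,\kappa}{x(x-1)(x-t)}.
\end{multline}
Here $\kappa=\operatorname{res}_{x=t}q$ is holomorphic on the part of $\XX$ where $\mathcal E$ is trivial. The differential is $\kappa\,\dd t$.

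\subsection{Step 2: The poles at realizations}

\begin{lemma}\label{lem:pole}
The points of $\XX$ where $\mathcal E$ is non-trivial are isolated. At each of them $\kappa\,\dd t$ has a simple pole with residue $1$.
\end{lemma}
\begin{proof}
Let $t_0$ be the coordinate of such a point. A nowhere vanishing section of $\mathcal E(1)$ extends to nearby $t$, since $H^1(\mathcal E(1))=0$. So near $t_0$ the bundles are extensions of $\OO(1)$ by $\OO(-1)$, with a holomorphic extension class $c(t)\in\CC$ and $c(t_0)=0$. In other words, there is a frame $f_1,f_2$ over $x\in\CC$, holomorphic in $t$, such that $xf_1+cf_2$ and $x^{-1}f_2$ form a frame at $x=\infty$. At $t_0$ the section $f_1$ spans $L$.

The monodromy is constant, so $\nabla$ extends to a flat connection in $(x,t)$. Let $B\,\dd x+C\,\dd t$ be its matrix in the frame $f_1,f_2$, and put $\beta=\operatorname{res}_{x=t}B_{21}$. Then $\beta(t_0)\ne0$ by Lemma \ref{lem:split}. By \eqref{eq:frame}, $C_{21}+\beta/(x-t)$ is entire in $x$, and $\nabla_t$ preserves the sections that are regular at $\infty$. Applied to $xf_1+cf_2$ at $t_0$, this gives $xC_{21}+c'(t_0)=O(1/x)$. Hence $c'(t_0)=\beta(t_0)\neq0$.

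For $t\ne t_0$ nearby, $f_1$ and $xf_1+cf_2$ form a global frame. Changing to it gives $q=\frac12\tr B^2+B_{21}/c$. Therefore $\kappa=\beta/c+O(1)=1/(t-t_0)+O(1)$.
\end{proof}

\subsection{Step 3: The poles above $t=0,1,\infty$}

\begin{lemma}\label{lem:cusp}
Let $t\to0$ in a sector, on a sheet with $\sigma_{12}\ge\sigma_{34}$. Then $\mathcal E$ is trivial for small $t$, and $q$ converges near $|x|=\frac12$ to a rational function of the form $\sigma^2/(4x^2)+O(1/x)$ at $x=0$.
\end{lemma}
\begin{proof}
Put $u=x/t$ and $J=\operatorname{diag}(-\sigma/2,\sigma/2)$. We first find a line $p$ with $M_1M_2=M(p,\sigma)$, and a frame $\Phi(u)$ of $\mathcal E$ on $|x|<1$, written in a basis of $p\oplus(-p)$, such that
\begin{equation}\label{eq:lim}
\Phi(x/t)\,t^J\to x^J .
\end{equation}

\emph{Case 1: some line fixed by $M_1,M_2$ has $\delta_{\{1,2\}}\ge0$.} Choose such a line $p$ with $\delta_{\{1,2\}}(p)$ maximal. Then $\sigma=2\delta_{\{1,2\}}(p)$. Take
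\[
\Phi=\begin{pmatrix}g&hg\\0&1/g\end{pmatrix},\qquad g=u^{-\epsilon_1\theta_1/2}(u-1)^{-\epsilon_2\theta_2/2}.
\]
Here $h(u)$ is rational and vanishes at $\infty$. Its poles are the points $x_i$ ($i=1,2$) with $v_i\ne\pm p$. At such a point $\theta_i\in\ZZ$, the line $v_i$ is spanned by some $(c_i,1)$, and $h$ has the principal part of $c_i/g^2$. By \eqref{eq:frame}, $\Phi$ is a frame. The corner entry in \eqref{eq:lim} is $O(t^{1+\sigma})$, so \eqref{eq:lim} holds.

\emph{Case 2: there is no such line.} Then $M_1M_2\ne\pm1$. Indeed, otherwise $v_1$ and $v_2$ are fixed by both matrices, and $\delta_{\{1,2\}}(v_1)+\delta_{\{1,2\}}(v_2)\ge0$. So $M_1M_2=M(p,\sigma)$ with $0<\sigma=\sigma^0<1$. Consider the bundle of the pairs $(v_1,\theta_1),(v_2,\theta_2),(-p,\sigma)$ at $u=0,1,\infty$. Its flat subbundles have degree less than $\sigma/2$, so it is trivial by Lemma \ref{lem:split}. It therefore has a frame $\Phi=u^J(1+O(1/u))$, and \eqref{eq:lim} holds with error $O(t^{1-\sigma})$.

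Let $\mathcal E_0$ be the bundle of the pairs $(p,\sigma),(v_3,\theta_3),(v_4,\theta_4)$ at $x=0,1,\infty$. A flat subbundle given by a line $p'\ne p$ has degree $\delta_{\{3,4\}}(p')-\sigma/2\le0$. One given by $p$ has degree $\delta_{\{3,4\}}(p)+\sigma/2$. This equals $\delta(p)<0$ in Case 1, and is an integer at most $\sigma<1$ in Case 2. So $\mathcal E_0$ is trivial.

The bundles $\mathcal E$ and $\mathcal E_0$ agree outside a small disk, and by \eqref{eq:lim} their gluing matrices on $|x|=\frac12$ are close. A Birkhoff factorization with zero indices is stable under small perturbations, and its normalized factors vary continuously. So $\mathcal E$ is trivial for small $t$, and $q$ tends to the corresponding function for $\mathcal E_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:count}]
By \eqref{eq:q} and Lemma \ref{lem:cusp}, $4t\kappa\to\sigma^2-\theta_1^2-\theta_2^2$ as $t\to0$. If $\sigma_{34}>\sigma_{12}$, we apply the lemma in the coordinate $t/x$, in which $x_3$ and $x_4$ collide. Rewriting $q\,\dd x^2$ in that coordinate gives the same limit. In the same way,
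\[
4(t-1)\kappa\to\sigma^2-\theta_2^2-\theta_3^2\quad(t\to1),\qquad
-4t\kappa\to\sigma^2+\theta_2^2-\theta_4^2\quad(t\to\infty),
\]
where $\sigma$ refers to the orders $14|23$ and $13|24$, respectively. So $\kappa\,\dd t$ is meromorphic on the compactification of $\XX$. Its residues above $0,1,\infty$ add up to $\frac14(\sum\sigma^2-d\,\Theta)$. By Lemmas \ref{lem:bij} and \ref{lem:pole}, its other residues add up to $N$. The argument applies to each component separately.
\end{proof}

\section{The tetrahedral, octahedral and icosahedral coverings}\label{s:poly}

\subsection{Reduction to a minimum problem}
Assume that no $\theta_i$ is an integer. Write
\[
\theta_i=|\vt_i|,\qquad \vt_i=a_i+m_i,\qquad 0<a_i\le\half,\quad m_i\in\ZZ,
\]
and put $w_i=\operatorname{sgn}(\vt_i)\,v_i$. Then $M_i=(-1)^{m_i}M(w_i,a_i)$. If some $a_i=\frac12$, choose the sign of that $\vt_i$ so that $\sum m_i$ is even. The letter of $x_i$ records $a_i$ and the orbit of $w_i$, and the sign of the class is $(-1)^{\sum m_i}$. So the admissible tuples $(w_i)$ depend only on the class. Put
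\begin{gather*}
s_{ij}=\vt_i+\vt_j,\qquad u_{ij}=\vt_i-\vt_j,\\
S_2=\max(s_{12}^2,s_{34}^2),\qquad U_2=\max(u_{12}^2,u_{34}^2),
\end{gather*}
and define $S_3,U_3$ and $S_4,U_4$ in the same way for the orders $13|24$ and $14|23$.

A pair $(w_i,w_j)$ is \emph{coaxial} if $w_i=\pm w_j$. Then $\sigma_{ij}=|\vt_i\pm\vt_j|$. Otherwise $\sigma_{ij}=\sigma^0$ depends on $m$ only through the parity of $m_i-m_j$. Call the parities of all $m_i-m_j$ the \emph{parity type} of $m$. Let $P$ be the part of $\sum\sigma^2$ that comes from configurations in which one of the two pairs is coaxial, and put $F=d\,\Theta-P$. By Theorem \ref{th:count}, $4N-F$ depends only on the class and the parity type.

Each parity type contains a point $m\in\{0,-1\}^4$ together with the complementary point $(-1-m_i)$, whose exponent differences are $1-\theta_i$. One of the two has $\sum\theta_i\le2$, and hence $N=0$. Since $N\ge0$ always,
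\begin{equation}\label{eq:min}
4N=F(m)-\min F,
\end{equation}
where the minimum is taken over the parity type of $m$. \emph{So $N=0$ exactly when $m$ minimizes $F$ in its parity type.}

It remains to find $d$ and $P$. The group $G$ acts freely on non-coaxial pairs. Table \ref{tab:pairs} gives $\sigma^0$ for $M(w_1,a_1)M(w_2,a_2)$, with one entry for each orbit of such pairs. It follows from
\[
\cos\pi\sigma^0=\cos\pi a_1\cos\pi a_2-\sin\pi a_1\sin\pi a_2\cos\angle(w_1,w_2)
\]
and the angles between the axes of the regular polyhedra.

\begin{table}[ht]\small
\begin{tabular}{lp{9.7cm}}\hline
$A_5$, $30\sigma^0$&
$AA$: 6, 10; \ $AB$: 10, 15; \ $BB$: 10, 18; \ $AT$: 6, 10, 12, 15;\newline
$BT$: 6, 12, 15, 20; \ $TT$: 6, 10, 10, 15, 15, 18;\newline
$AH$: 10, 12, 15, 15, 18, 20; \ $BH$: 6, 10, 15, 15, 20, 24;\newline
$TH$: 6, 10, 10, 12, 15, 15, 18, 20, 20, 24;\newline
$HH$: 6, 10, 12, 15, 18, 20, 24, each twice\\\hline
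$S_4$, $12\sigma^0$&
$QQ$: 4; \ $QV$: $6_H$; \ $VV$: $6_V$; \ $QT$: 3, $6_H$; \ $VT$: 4, 8;\newline
$TT$: 4, $6_V$; \ $QH$: 4, $6_V$, 8; \ $VH$: 3, $6_H$, 9;\newline
$TH$: 3, $6_H$, $6_H$, 9; \ $HH$: 4, 4, $6_V$, 8, 8\\\hline
$A_4$, $12\sigma^0$&$TT$: 4; \ $TT'$: 6; \ $TV$: 4, 8; \ $VV$: 6, 6\\\hline
\end{tabular}\medskip
\caption{Products of non-coaxial pairs. A subscript gives the letter of the product.}\label{tab:pairs}
\end{table}

A configuration consists of two pairs with mutually inverse products. So we match the entries of the two pairs, replacing $\sigma^0$ by $1-\sigma^0$ for one pair if the sign of the class is $-$. The matches contribute to $d$ as follows.
\begin{itemize}
\item Two entries of Table \ref{tab:pairs} contribute the order of the stabilizer in $G$ of a fixed point of the product.
\item An entry and a coaxial pair contribute $1$.
\item Two coaxial pairs must have different axes, so their products are $\pm1$. They contribute the number of orbits of non-coaxial pairs $(w_1,w_3)$.
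\end{itemize}
Compatibility means that $\#Q+\#H$ is even for $S_4$, and that $\#T\equiv\#T'\pmod3$ for $A_4$. The second condition ensures that matched products in $A_4$ lie in mutually inverse conjugacy classes.

Take $AABT^+$ as an example. In the order $12|34$, the common entry $6$ contributes $5$. The pair $w_1=w_2$ matches the entry $12$ of $BT$ and contributes $1$, with $\sigma=|s_{12}|$. So $d=6$. In the other two orders the entries $10$ and $15$ contribute $3+2$, and $w_i=-w_3$ contributes $1$. Hence $P=s_{12}^2+u_{13}^2+u_{23}^2$.

There are $50$ icosahedral, $22$ octahedral and $5$ tetrahedral classes. The eight classes of Theorem \ref{th:poly}(a) have $d=0$. All others are in Table \ref{tab:cls}.

\begin{table}[ht]\small
\begin{tabular}{rlp{7.6cm}}\hline
&$P$&Classes\\\hline
1&$0$&$TTTA^+$, $TTTB^-$ (15); $ATHH$, $BTHH$ (30); $HHHA$, $HHHB$ (40); $HHHT$ (72); $HHHQ$ (16); $HHTV$ (12)\\
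2&$s_{12}^2$&$TTAB^-$ (5); $AATH$, $BBTH$ (12); $TTAH$, $TTBH$ (20); $TTQH$ (8)\\
3&$p(s_{12}^2+u_{12}^2)$&$ABTT^+$, $ABTH$ (12,1); $ABHH$ (14,2); $QVTH$ (6,1)\\
4&$p(s_{12}^2+s_{13}^2+s_{23}^2)$&$AAAT^+$, $BBBT^-$ (9,1); $TTTA^-$, $TTTB^+$ (10,1); $TTTH$ (32,2)\\
5&$s_{13}^2+s_{23}^2$&$AABH$ (8)\\
&$u_{13}^2+u_{23}^2$&$BBAH$ (8)\\\hline
6&$ps_{12}^2+cU_2$&$AAHH$, $BBHH$ (24,2,6); $TTHH_i$ (52,2,10); $TTHH_o$ (16,2,4); $QQHH$ (10,1,3); $TTVV$, $TT'VV$ (6,0,2); $AABB^+$ (5,0,2); $AATT^+$, $BBTT^+$ (15,0,4); $QQTT^+$ (6,1,2)\\
7&$c(U_2+U_3+U_4)$&$AAAA^+$, $BBBB^+$ (10,2); $TTTT^+_i$ (36,6); $TTTT^+_o$ (9,2)\\
8&$s_{12}^2+u_{13}^2+u_{23}^2$&$AABT^+$ (6)\\
&$s_{12}^2+s_{13}^2+s_{23}^2$&$BBAT^-$ (6)\\
9&$c\sum_j(U_j+S_j)$&$HHHH_i$ (140,14); $HHHH_o$ (38,5); $VVVV_o$ (6,1); $VVVV_t$ (12,2)\\
&$3(U_2+S_2)$&$HHVV$ (10)\\\hline
10&$s_{12}^2+s_{34}^2$&$AABB^-$, $AATT^-$, $BBTT^-$, $QQTT^-$, $TTT'T'^-$ (2)\\
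&$p\sum_{i<j}s_{ij}^2$&$TTTT^-_i$ (12,2); $TTTT^-_o$ (6,1)\\
&$s_{12}^2+s_{13}^2+s_{23}^2$&$AAAH$, $BBBH$, $QQQH$, $TTTV$ (4)\\
&$s_{12}^2+U_2$&$QQVV$ (2)\\
&$\sum_{j=3,4}(s_{1j}^2+u_{1j}^2)$&$QHVV$ (4)\\
11&$s_{13}^2+s_{23}^2$&$AABT^-$ (3)\\
&$u_{13}^2+u_{23}^2$&$BBAT^+$, $QQVT$ (3)\\
&$U_3+U_4$&$TTT'T'^+$ (3)\\
12&$\sum_iu_{i4}^2$&$AAAB^+$ (4)\\
&$\sum_{i\le3}s_{i4}^2$&$BBBA^+$ (4)\\
&$U_2+U_3+U_4$&$QQQQ^+$ (4)\\\hline
\end{tabular}\medskip
\caption{The classes with $d>0$. The brackets give $d$, then $p$ and $c$ where they occur. The subscripts $t,o,i$ name the group when necessary; $TTTV$ occurs for both $A_4$ and $S_4$.}\label{tab:cls}
\end{table}

\subsection{Non-integer exponent differences}
We prove Theorem \ref{th:poly} by finding the minimizers of $F$ for each row of Table \ref{tab:cls}. We often use $s_{ij}^2+u_{ij}^2=2\theta_i^2+2\theta_j^2$, and the fact that $u_{ij}=m_i-m_j$ when $a_i=a_j$.

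\smallskip\emph{Rows 1--5.} First, a minimizer has all $\theta_i<1$. In rows 1--4, $F$ is a positive definite diagonal form plus non-negative multiples of squares $(m_i-m_j)^2$. So $F$ decreases when every $m_i$ is replaced by the element of $\{0,-1\}$ of the same parity. In row 5,
\[
5(\theta_1^2+\theta_2^2+\theta_3^2)\le F-8\theta_4^2\le8(\theta_1^2+\theta_2^2+\theta_3^2).
\]
The right side is at most $168/25$ at the points with $\sum\theta_i\le2$. The left side is at least $205/25$ if one of $\theta_1,\theta_2,\theta_3$ exceeds $1$, and clearly $\theta_4=\frac12$ at a minimizer.

Now let all $\theta_i<1$ and $D>0$. Comparing with the complementary point in \eqref{eq:min} gives
\[
N=\frac{d\,D}{|G|}-\sum(\theta_i+\theta_j-1),
\]
summed over those terms of $P$ in which $v_i=v_j$. In row 1 this is positive. In the other rows suppose $N=0$, and let $E=E(z_1)$ and $k_1=k(z_1)$. Compatibility requires $D\ge E$.

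In rows 2 and 3 (with $p=1$ in row 2), this requires $(p|G|/d)(1/k_1-1/e)\ge1$, where $e=e_1+e_2\le2k_1-2$. The second factor is at most $\frac1{12}$. The first is less than $12$ except for $TTAB^-$. Equality holds for $\theta=(\frac23,\frac23,\frac15,\frac35)$, with $D=4$.

In row 4, at least two of $\theta_1,\theta_2,\theta_3$ must exceed $\frac12$. If exactly two do, then $N=0$ forces $D\le4<E$. If all three do, then $(D,N)$ equals $(32,3)$, $(4,0)$, $(6,0)$, $(18,2)$, $(15,6)$ for the five classes. The second datum is not compatible, and the third is in Table \ref{tab:spor}.

In row 5, $N=0$ forces $D\le6$, whereas $D=6E-45\ge E$ gives $D\ge9$.

\smallskip\emph{Row 6.} Write $a=a_1=a_2$ and $b=a_3=a_4$. Then $u_{12}\equiv u_{34}\pmod2$, and
\[
F=(\tfrac d2-p)s_{12}^2+\tfrac d2s_{34}^2+(\tfrac d2-c)(u_{12}^2+u_{34}^2)+c\min(u_{12}^2,u_{34}^2),
\]
with positive coefficients. For odd $u_{12}$, all terms are least at $\theta=(a,1-a,b,1-b)$, up to order within the pairs. For even $u_{12}$, they are least at $\theta=(a,a,b,b)$. These points have $D\le0$. They cover all parity types except that of $(0,0,-1,-1)$ when $b\ne\frac12$.

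In that type, a minimizer differs from $m=0$ in one pair only, where $(a,a)$ is replaced by $(1-a,1-a)$ or by $(1+a,1-a)$, and likewise for $b$. The four possible increases of $F$ are
\[
(2d-4p)(1-2a),\qquad 2d-4c,\qquad 2d(1-2b),\qquad 2d-4c.
\]
They equal $6,2,2,2$ for $AABB^+$; $18,14,10,14$ for $AATT^+$; $6,14,10,14$ for $BBTT^+$; and $4,4,4,4$ for $QQTT^+$. The compatible minimizers are
\[
\tfrac15(6,4,2,2),\qquad\tfrac15(1,1,7,3),\qquad(\tfrac54,\tfrac34,\tfrac13,\tfrac13),\qquad(\tfrac14,\tfrac14,\tfrac43,\tfrac23).
\]

\smallskip\emph{Row 7.} All $a_i$ equal $a$. Let $\mu=\sum m_i$, which is even, and let $W$ be the sum of $\min(u_{ij}^2,u_{kl}^2)$ over the three orders $ij|kl$. Since $\sum_{i<j}u_{ij}^2=4\Theta-(\sum\vt_i)^2$,
\[
F/c=\text{const}+\lambda\sum m_i^2+\mu(\mu+\gamma)+W,
\]
where $\lambda=d/c-4$ and $\gamma=(2\lambda+8)a$. For the four classes, $(\lambda,\gamma)=(1,2)$, $(1,4)$, $(2,4)$, $(\frac12,3)$.

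In the parity type of $0$, every $m\ne0$ has $\sum m_i^2\ge4$, and $\mu(\mu+\gamma)\ge4-2\gamma$. So $m\ne0$ is a minimizer only in the second and fourth class, for $m=(-2,0,0,0)$ and $(1,-1,-1,-1)$ up to order. In the other types $\sum m_i^2\ge2$ and $W\ge2$. The minimizers there are $(-1,-1,0,0)$, which has $D=0$, and also $(1,-1,0,0)$ if $\gamma=2$. We obtain
\[
\tfrac15(8,2,2,2),\quad\tfrac15(7,3,3,3),\quad\tfrac13(5,1,1,1),\quad\tfrac13(4,2,2,2),\quad\tfrac15(6,4,1,1).
\]

\smallskip\emph{Row 8.} Here $F\ge2(\theta_1^2+\theta_2^2+\theta_3^2)+6\theta_4^2$, and the values below show that $\min F\le88/15$. So a minimizer has $\theta_4<1$ and $25(\theta_1^2+\theta_2^2+\theta_3^2)\le65$. The sign of the class then determines $\theta_4$. We list the possible digits $5\theta_1,5\theta_2,5\theta_3$ with the value of $15F$. Each line is one parity type, up to exchanging $x_1$ and $x_2$.
\begin{center}\small
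\begin{tabular}{ll}
$AABT^+$&112: 28,\quad 443: 148,\quad 643: 208\\
&113: 58,\quad 442: 58,\quad 642: 178,\quad 117: 178\\
&143: 88,\quad 142: 88,\quad 613: 88,\quad 612: 148\\
$BBAT^-$&221: 52,\quad 334: 52,\quad 336: 172\\
&224: 82,\quad 331: 82,\quad 226: 82,\quad 731: 202\\
&321: 52,\quad 324: 112,\quad 721: 112,\quad 326: 172
\end{tabular}
\end{center}
The compatible minimizers are 442, 613, 334 and 226, each with $\theta_4=\frac13$ and $D=10$. We have now found all of Table \ref{tab:spor}.

\smallskip\emph{Row 9.} For an order $ij|kl$, put $W_{ij}=\min(u_{ij}^2,u_{kl}^2)+\min(s_{ij}^2,s_{kl}^2)$. One of the two minima is odd, so $W_{ij}\ge1$. We have
\[
F=(d-6c)\Theta+c(W_{12}+W_{13}+W_{14}),
\]
and $F=4\Theta+3W_{12}$ for $HHVV$. Every parity type contains a point with all $\theta_i=\frac12$, where all $W_{ij}=1$ and $D=0$. There are no other minimizers, except for $VVVV$, where $d=6c$.

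For $VVVV$, $W_{ij}=1$ means that one of the two pairs has equal entries, and that one of the two pairs has sum or difference $1$. This holds in all three orders exactly when $\theta=(x,x,x,y)$ up to order, with $x=\frac12$ or $|x-y|=1$. These are rows VII and V of Table \ref{tab:fam}.

\smallskip\emph{Row 10.} For the five lines, $F$ equals
\begin{gather*}
u_{12}^2+u_{34}^2,\qquad p\sum_{i<j}u_{ij}^2,\qquad u_{12}^2+u_{13}^2+u_{23}^2+4\theta_4^2,\\
s_{34}^2+\min(u_{12}^2,u_{34}^2),\qquad 4\theta_2^2+2\theta_3^2+2\theta_4^2 .
\end{gather*}
In the first two, $\sum m_i$ is odd and the minima are $1$ and $3p$. This gives rows I and V of Table \ref{tab:fam}. The third is least when $\theta_4=\frac12$ and all $|u_{ij}|\le1$, which gives row II. In the fourth, $u_{12}\equiv u_{34}\not\equiv s_{34}\pmod2$ and the minimum is $1$, which gives rows I and VI. The fifth gives row VII.

\smallskip\emph{Row 11.} In the first two lines, $F=\frac12(p_1^2+p_2^2)+3\theta_4^2$ with the integers $p_i=2\vt_i\mp\vt_3$. Put $\alpha=(p_1+p_2)/2$ and $\beta=(p_1-p_2)/2=u_{12}$. Then $F=\alpha^2+\beta^2+3\theta_4^2$, and $\alpha+m_4$ is odd. The shift of $m$ by $(1,1,\pm2,0)$ preserves $F$ and exchanges the two parity types with a given $\beta\bmod2$. So the minimizers are given by $|\beta|\le1$ and $(|\alpha|,\theta_4)=(1,\frac13)$ or $(0,\frac23)$. This is row III.

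For $TTT'T'^+$, the two maxima in $P$ are attained by pairs with a common index. So $F$ is the least of four forms of the preceding kind. They have the same minimum on each parity type, and we get row III again.

\smallskip\emph{Row 12.} In the first two lines, $F=\frac13(p_1^2+p_2^2+p_3^2)$ with the integers $p_i=3\vt_i\pm\vt_4$. They are congruent to each other modulo $3$, have odd sum, and their parities determine the parity type. If all are odd, the minimizers are $\pm(1,1,1)$. Otherwise they are $\pm(0,0,3)$ and $\pm(-2,-2,1)$, up to order. This is row IV.

For $QQQQ^+$, the three maxima are attained by pairs with a common index, that of the largest or the smallest $\vt_i$. So $F$ is again the least of four such forms, and we get row IV. This proves Theorem \ref{th:poly}.\qed

\subsection{Integer exponent differences}
We prove Theorem \ref{th:int}. An admissible configuration is necessary by Lemma \ref{lem:bij}, so assume that there is one. To prove $N>0$, it suffices to find a union of components of $\XX$ on which \eqref{eq:count} is positive. The number of integers among the $\theta_i$ is $4$, $2$ or $1$, and each of them is at least $2$. Every $G$-orbit has at least four points.

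\smallskip\emph{Four integers.} Choose distinct $v_i$. This configuration is admissible and forms a component with one sheet. As in row 12, the three values of $\sigma$ are $|\theta_i-\theta_j|$ for one fixed $i$. So the component contributes $\frac12\theta_i(\sum_{j\ne i}\theta_j-\theta_i)>0$. This recovers a formula of Liu and Osserman \cite{LO}.

\smallskip\emph{Two integers $\theta_3,\theta_4$.} Here $v_1=\pm v_2$. Put
\begin{gather*}
b=|\theta_1\pm\theta_2|,\qquad b'=|\theta_1\mp\theta_2|,\qquad S=\theta_3+\theta_4,\qquad U=|\theta_3-\theta_4|,\\
\mu=\max(b,U),\qquad\nu=\min(b,U).
\end{gather*}
Admissibility and parity give $\mu\le S-2$. Let $v_3$ and $v_4$ each run over an orbit of the rotation $M_1$ off its axis. This gives a union of components. If the rotation has order $2$, we can take two different orbits. So $v_3=v_4$ on at most one third of the sheets.

In the order $12|34$, we have $\sigma=S$ if $v_3=v_4$, and $\sigma=\mu$ otherwise. In the other two orders, $\sigma$ is the larger of $\sigma^0<1$ and
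\[
\half\big(\theta_1+\theta_2-S+\big||\theta_1-\theta_2|\pm U\big|\big)\le\half|b'\pm\nu| .
\]
The inequality follows from $\mu\le S$, on treating $b=|\theta_1-\theta_2|$ and $b=\theta_1+\theta_2$ separately. Since $2\Theta=b'^2+S^2+\mu^2+\nu^2$, the average contribution of a sheet to $4N$ exceeds
\[
\Theta-\tfrac13S^2-\tfrac23\mu^2-2-\half(b'^2+\nu^2)=\tfrac16(S^2-\mu^2)-2\ge0 .
\]

\smallskip\emph{One integer $\theta_4=n$.} Suppose first that $v_1,v_2,v_3$ lie on one axis $\pm p$, and put $b=\epsilon_1\theta_1+\epsilon_2\theta_2+\epsilon_3\theta_3$. Admissibility means that $v_4\ne\pm p$ and $|b|<n$. The three values of $\sigma$ are $|b-\epsilon_i\theta_i|$. So each sheet contributes $(n^2-b^2)/4>0$. This case requires $b\equiv n\pmod2$, which fails for the data (a) and (b).

Otherwise no two of $M_1,M_2,M_3$ commute. This depends only on their traces, so it holds for all configurations. The point $v_4$ is arbitrary in $O=O_4$; put $o=|O|$. In the order that pairs $i$ with $4$, $\sigma$ equals $\theta_i+n$ if $v_4=v_i$, and $|\theta_i-n|$ if $v_4=-v_i$. Otherwise it equals $r_i=\max(\sigma^0,\theta_i-n)$.

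Put $h_i=\theta_i^2-r_i^2$. Then $h_i\ge0$ if $n$ is even or $\theta_i\ge\frac12$, and $h_i\ge-\frac35$ always. Let $\alpha_i,\beta_i\in\{0,1\}$ indicate whether $v_i$ and $-v_i$ lie in $O$. Then $N$ is a positive multiple of $T_1+T_2+T_3$, where
\[
T_i=o\,(\tfrac13n^2+h_i)-\alpha_i(h_i+2n\theta_i+n^2)-\beta_i(h_i-2n\theta_i+n^2).
\]
If $\alpha_i=\beta_i=0$, then $T_i\ge\frac43o$. If $\alpha_i=\beta_i=1$, then $T_i=(\frac o3-2)n^2+(o-2)h_i$. There is no other possibility unless $o=4$. Hence $N>0$ for $o\ge8$.

For $o=6$, we get $N>0$ unless all $v_i\in O$. In that case the three letters are $VVV$ by Table \ref{tab:pairs}, and $T_i=4h_i$. So $N=0$ exactly when $\theta_1=\theta_2=\theta_3=\frac12$. This is (a).

For $o=4$, the group is tetrahedral. If a letter is $V$ or some $\theta_i>n$, then the corresponding $T_i$ is at least $\frac{16}3$. In every other case
\[
3T_i=(e_i\mp n)^2-\begin{cases}1&\text{if $e_i-n$ is odd},\\4&\text{if $e_i-n$ is even},\end{cases}
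\]
with the upper sign if $\alpha_i=1$ and the lower sign if $\beta_i=1$. Thus $T_i\ge-\frac43$, with equality only for $\alpha_i=1$ and $e_i=n$. So $N=0$ requires the letters $TTT$, and then $\sum(e_i-n)$ is odd by Table \ref{tab:pairs}.

If $\beta_3=1$, then $T_3\ge\frac83$. The sum vanishes only for $\alpha_1=\alpha_2=1$, $n=2$ and $(e_1,e_2,e_3)=(2,2,1)$. This is (b) with $x=-\frac23$. If all $\alpha_i=1$, the numbers $e_i-n$ are congruent modulo $3$. The sum vanishes exactly when they are $\pm(1,1,1)$, $\pm(0,0,3)$ or $\pm(-2,-2,1)$, up to order. This is the rest of (b).\qed

\section{The Euclidean coverings}\label{s:euc}

Let $R=\ZZ[i]$ for $m=4$, and $R=\ZZ[e^{2\pi i/3}]$ for $m=3,6$. The group $G$ is generated by the translations in $R$ and the $m$th roots of unity. The rotation centers are as follows.
\begin{itemize}
\item For $m=6$, those of order $6$ form $R$, those of order $3$ form $\frac1{\sqrt{-3}}R\setminus R$, and those of order $2$ form $\frac12R\setminus R$.
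\item For $m=4$, those of order $4$ form $R$ and $\frac{1+i}2+R$. The rest of $\frac12R$ has order $2$.
\item For $m=3$, they form the three cosets of $R$ in $\frac1{\sqrt{-3}}R$.
\end{itemize}
By \eqref{eq:RH}, $\sum\theta_i=2$, so no $\theta_i$ is an integer. Let $g_i$ be the rotation about $v_i$ through $2\pi\theta_i$. A configuration is now a tuple $(v_i)\in\prod O_i$ with $g_1g_2g_3g_4=1$. A realization is the same as a flat sphere with cone angles $2\pi\theta_i$ and a developing map, taken modulo $G$, whose values at the cone points form a configuration. Its degree is $m$ times its area divided by the area of $\CC/R$.

We use two standard facts \cite{DM,Th}. The solutions $(v_i)\in\CC^4$ of $g_1g_2g_3g_4=1$, modulo translations, form a plane. First, the area is a Hermitian form on this plane. So every configuration has a degree $D$, possibly $\le0$. If $\theta_1+\theta_2\ne1$, the area equals
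\begin{equation}\label{eq:area}
\frac{|v_1-v_2|^2}{\cot\pi\theta_1+\cot\pi\theta_2}+\frac{|v_3-v_4|^2}{\cot\pi\theta_3+\cot\pi\theta_4}.
\end{equation}
Second, the values at the $x_i$ of $\int\prod(x-x_i)^{\theta_i-1}\dd x$ give a non-zero \emph{period vector} in this plane. Its coordinates are independent solutions of a hypergeometric equation in the cross-ratio. Where $x_i$ and $x_j$ collide with $\theta_i+\theta_j>1$, the exponent difference is $\theta_i+\theta_j-1$, and the line of the period vector tends to the line $v_i=v_j$.

\subsection{No two exponent differences add up to 1}
There are seven such tuples $(m\theta_i)$, namely the six in the first five lines of Table \ref{tab:euc} and $(5,1,1,1)$. We treat all data with the same $\theta$ together.

For $m=6$, order the points so that $g_1g_2$ has order $3$, and let $p$ be its center. The triangle $v_1v_2p$ has prescribed angles. So, given $p$, the pair $(v_1,v_2)$ is determined by one number $u\in R$. Up to a unit, $u$ is $v_1-v_2$, $2(v_1-v_2)$ or $\sqrt{-3}\,(v_1-v_2)$, according as the denominators of $\theta_1,\theta_2$ are $\{6,6\}$, $\{2,6\}$ or $\{3,3\}$. In the first two cases $u\equiv\sqrt{-3}\,p$ modulo $\sqrt{-3}$, and in the third $u$ is arbitrary. The pair $(v_3,v_4)$ gives $w\in R$ in the same way.

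For $m=4$, put $v_1=0$, $u=(1+i)v_2$ and $w=(1+i)(v_3-v_4)$; the only condition is $u\equiv w$ modulo $1+i$. By \eqref{eq:area}, the $G$-classes of configurations are the following pairs $(u,w)\in R^2$, modulo units.
\[
\begin{array}{ll}
(9,1,1,1),\ (7,3,1,1):&D=|u|^2+2|w|^2,\quad u\equiv w\bmod\sqrt{-3};\\
(8,2,1,1),\ (2,2,7,1):&D=2|u|^2+2|w|^2;\\
(5,3,2,2),\ (3,1,4,4):&D=\mp(|u|^2-2|w|^2);\\
(5,1,1,1):&D=|u|^2+|w|^2,\quad D\text{ even}.
\end{array}
\]
Reducing these forms modulo $2$ and $3$, or modulo $4$, shows that the datum of a configuration satisfies $D\equiv E(z)\pmod{k(z)}$. These congruences determine the $z_i$ from $D$, up to relabeling. The one exception is $(8,2,1,1)$ with $D\equiv1\pmod3$. There are then two data, and $u\mapsto-u$ exchanges their configurations.

\smallskip\emph{The definite cases.} Label the points so that $\theta_1>1$, and put $(x_1,\dots,x_4)=(t,0,1,\infty)$. The classes of configurations of degree $D$ form a finite covering of the $t$-line, with $r$ sheets, say. Let $r_j$ be the number of sheets with $v_1=v_j$ as $t\to x_j$.

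The determinant $\tau$ of a configuration and the period vector is a non-zero solution of the hypergeometric equation. Its zeros are therefore simple, and they are the realizations. As $t\to0$, $\tau$ has order $\theta_1+\theta_2-1$ if $v_1=v_2$, and order $0$ otherwise. The same holds at $1$, and at $\infty$ with an additional order $1-\theta_1$. The residue theorem for $\dd\log\tau$ gives
\[
N=(\theta_1-1)\,r-\sum_{j=2}^4(\theta_1+\theta_j-1)\,r_j .
\]
Let $\varsigma_p(n)$ be the sum of the divisors of $n$ prime to $p$. Let $\nu(n)$ be the number of ideals of norm $n$ in $R$, with $\nu(n)=0$ for $n\notin\ZZ$.

The form $D/3$ in the first line above and the form $D/2$ in the last are integral, positive, quaternary and of discriminant $4$. So they are the norm form of the Hurwitz quaternions, which represents $n$ in $24\varsigma_2(n)$ ways by Jacobi's theorem. The form $|u|^2+|w|^2$ over $\ZZ[e^{2\pi i/3}]$ represents $n$ in $12\varsigma_3(n)$ ways by Liouville's theorem. A configuration with $v_1=v_j$ is a doubled triangle, whose degree is a fixed multiple of a norm by \eqref{eq:area}. Summing over the data with given $\theta$ and $D$, we get the following counts.
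\begin{center}\small
\begin{tabular}{lllll}\hline
$(m\theta_i)$&$D$&$r$&$r_2,r_3,r_4$&$N$\\\hline
$(9,1,1,1)$&$3n$&$4\varsigma_2(n)$&$\nu(\frac n2),\nu(\frac n2),\nu(\frac n2)$&$2\varsigma_2(n)-2\nu(\frac n2)$\\
$(7,3,1,1)$&$3n$&$4\varsigma_2(n)$&$\nu(\frac n2),\nu(n),\nu(n)$&$\frac23\big(\varsigma_2(n)-\nu(n)-\nu(\frac n2)\big)$\\
$(8,2,1,1)$&$2n$&$2\varsigma_3(n)$&$\nu(n),\nu(\frac n2),\nu(\frac n2)$&$\frac23\big(\varsigma_3(n)-\nu(n)\big)-\nu(\frac n2)$\\
$(7,2,2,1)$&$2n$&$2\varsigma_3(n)$&$\nu(\frac n2),\nu(\frac n2),\nu(n)$&$\frac13\big(\varsigma_3(n)-\nu(n)\big)-\nu(\frac n2)$\\
$(5,1,1,1)$&$2n$&$6\varsigma_2(n)$&$\nu(n),\nu(n),\nu(n)$&$\frac32\big(\varsigma_2(n)-\nu(n)\big)$\\\hline
\end{tabular}
\end{center}
The number $\nu(n)$ is at most the number of divisors of $n$ prime to $m$. For $m=6$, we have $\nu(3n)=\nu(n)$, and one of $\nu(n),\nu(n/2)$ vanishes. So the zeros of $N$ are those in Table \ref{tab:euc}.

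In the exceptional case of $(8,2,1,1)$, where $n\equiv2\pmod3$, each of the two data has $N\ge\frac13\varsigma_3(n)-\nu(n/2)$. This is positive for $n>2$. For $n=2$, only the datum with $z_1$ of order $3$ is compatible. It has $r_2=r_3=r_4=0$, and hence $N=1$.

\smallskip\emph{The cases $(5,3,2,2)$ and $(4,4,3,1)$.} The exponent differences of the period equation are $\frac13,\frac16,\frac16$. So the period map is the Schwarz map of a tiling of the disk of positive lines by hyperbolic triangles. A configuration with $D>0$ comes from a realization exactly when its line is not a vertex of this tiling.

The vertices are the images under monodromy of the lines $v_i=v_j$ with $\theta_i+\theta_j>1$. Each of these lines consists of doubled triangles and contains a configuration with $D=1$ or $2$. Conversely, $D\le2$ is not compatible, so every configuration with $D=1$ or $2$ lies on a vertex. Therefore $D$ is realizable if and only if some $(u,w)$ of degree $D$ is not an $R$-multiple of a vector of degree $1$ or $2$.

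If $3\mid D$, then $\sqrt{-3}$ divides $u$ and $w$. If $4\mid D$, then $2$ divides both. Hence $D=2^a3^b$ is not realizable.

Now let a prime $p\ge5$ divide $D$. The form $|u|^2-2|w|^2$ is the reduced norm of $u+wj$ in the order $\mathfrak O=R+Rj$, where $j^2=2$ and $j\alpha=\bar\alpha j$. This is a maximal order in the indefinite quaternion algebra of discriminant $6$. By Eichler's theorem \cite[Ch.~III, \S5]{Vg}, all its right ideals are principal.

Of its $p+1$ right ideals of norm $p$, at most two are generated by an element of $R$. Choose another one. Working in $\mathfrak O\otimes\ZZ_p\cong M_2(\ZZ_p)$, choose a right ideal of norm $D$ that lies in this ideal and in no other of norm $p$. A generator has norm $\pm D$, and the unit $1+j$ of norm $-1$ corrects the sign. The generator is divisible by no prime of $R$ above $p$. So it is not a multiple of a vector of degree $1$ or $2$, and $D$ is realizable.

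\subsection{Two exponent differences add up to 1}
Label the points so that $\theta_1+\theta_2=\theta_3+\theta_4=1$ and $\theta_1,\theta_3\le\frac12$. A configuration is then a solution of
\begin{equation}\label{eq:w}
w=(1-e^{2\pi i\theta_1})(v_1-v_2)=-(1-e^{2\pi i\theta_3})(v_3-v_4),
\end{equation}
and $w\in R$ is the translation vector of $g_1g_2$.

If $\operatorname{Im}\bar w(v_2-v_4)>0$, take the parallelogram with vertices $v_2,v_2+w,v_4,v_4-w$. To its two sides parallel to $w$, attach the isosceles triangles with apexes $v_1$ and $v_3$; they degenerate for $\theta_i=\frac12$. Gluing by $g_1$, $g_3$ and $g_1g_2$ gives a realization, with area
\begin{equation}\label{eq:cyl}
\tfrac14|w|^2(\cot\pi\theta_1+\cot\pi\theta_3)+\operatorname{Im}\bar w(v_2-v_4).
\end{equation}
As the area is a Hermitian form, \eqref{eq:cyl} holds for all configurations. Let $D_0(w)$ be the contribution of its first term to the degree, and let $c(w)$ be the largest rational integer dividing $w$. We may translate $v_3$ and $v_4$ by any element of $R$. This gives the following principle.

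\begin{quote}
If \eqref{eq:w} is solvable for some $w\ne0$, then all $D>D_0(w)$ in one residue class modulo $m\,c(w)$ are realizable. If $c(w)=1$, these are all compatible $D>D_0(w)$.
\end{quote}

\emph{Type $(3,3,3)$.} Here $(m\theta_i)=(1,2,1,2)$ and $D_0=|w|^2$. Each of the two equations in \eqref{eq:w} prescribes $w$ modulo $\sqrt{-3}$, and compatibility says that the two residues agree. If all $x_i$ lie in one fiber, take $w=\sqrt{-3}$; then $D\ge6>D_0$. Otherwise we can pair the points so that $z_1\ne z_2$, and take $w=\pm1$.

\smallskip\emph{Type $(2,3,6)$.} A pair $(1,5)$ imposes no condition on $w\in R$. A pair $(2,4)$ requires $\sqrt{-3}\mid w$ if both points are in the $6$-fiber, $\sqrt{-3}\nmid w$ if exactly one is, and nothing otherwise. The same holds for a pair $(3,3)$, with $2$ in place of $\sqrt{-3}$. The three kinds of pairs contribute $3|w|^2$, $|w|^2$ and $0$ to $D_0$.

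The conditions conflict for $(4,4,2,2)$ with exactly one point in the $3$-fiber, and for $(3,3,3,3)$ with exactly one point in the $2$-fiber. These data are not realizable. In all other cases, after a suitable pairing, $w$ can be taken from $1,\sqrt{-3},2,2\sqrt{-3}$; we take the first possible value.

If $w=1$ or $\sqrt{-3}$, then $D_0$ is less than every compatible $D$. The one exception is $(5,4,2,1)$ in the $6$-fiber, where $D_0=12$.

An even $w$ is forced exactly for $(5,3,3,1)$, $(4,3,3,2)$ and $(3,3,3,3)$ with no point in the $2$-fiber. Then $v_2-v_4\in\frac1{\sqrt{-3}}R$, and \eqref{eq:cyl} shows that $4\mid D$. Conversely, $w=2$ or $2\sqrt{-3}$ realizes all compatible multiples of $4$ above $D_0$.

This leaves only $D=12$ for $(5,4,2,1)$, $(5,3,3,1)$ and $(4,3,3,2)$ in the $6$-fiber. These are the patterns $N_5,N_6,N_9$, proved unrealizable in \cite[\S5.2]{VF}.

\smallskip\emph{Type $(2,4,4)$.} A pair $(1,3)$ requires $(1+i)\mid w$ if its points lie in the same fiber, and $(1+i)\nmid w$ otherwise. It contributes $|w|^2$ to $D_0$. A pair $(2,2)$ contributes $0$ and requires
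\begin{itemize}
\item $2\mid w$ if its points lie in the same $4$-fiber;
\item $w\equiv1+i\pmod2$ if they lie in different $4$-fibers;
\item $(1+i)\nmid w$ if exactly one lies in the $2$-fiber;
\item $(1+i)\mid w$ if both lie in the $2$-fiber.
\end{itemize}
By compatibility, the values of $E(z)$ at the two points of order $4$ are congruent modulo $4$. It follows that, after a suitable pairing, we can take $w=1$ or $1+i$ with $D_0<D$, except in four cases.

For $(2,2,2\,|\,2)$ the conditions conflict. For $(2,2,2,2\,|\,)$ and $(3,1\,|\,2,2)$ we must have $2\mid w$. Then \eqref{eq:cyl} gives $8\mid D$, and $w=2$ realizes all positive multiples of $8$. For $(3,2,2,1\,|\,)$, the choice $w=2$ realizes $D=12,20,28,\dots$, and $w=2+2i$ realizes $D=16,24,32,\dots$. The remaining degree $8$ is the unrealizable pattern $N_{22}$ of \cite[\S5.2]{VF}. This proves Theorem \ref{th:euc}.\qed

\section{Comparison with earlier classifications}\label{s:comp}

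\subsection{The parametric coverings}
Specializing the free parameter of a transformation in \cite{VF} gives a test of \eqref{eq:count}. For example, $[2]_6=[3]_4=9+1+1+1$ is an icosahedral datum with $\theta=\frac15(9,1,1,1)$ and $d=10$. Each order has five classes with $\sigma=\frac15$, three with $\sigma=\frac13$ and two with $\sigma=2$. Hence
\[
N=\tfrac14\Big(10\cdot\tfrac{84}{25}-3\big(\tfrac15+\tfrac13+8\big)\Big)=2 .
\]
These are the two labelings of the covering $H_1$ of \cite{VF}, which has a symmetry of order $3$. The Euclidean count for $(9,1,1,1)$ with $D=12$ gives the same number.

\subsection{Lam\'e equations}
For the icosahedral classes $HHHA$ and $HHHB$, formula \eqref{eq:min} gives $N=10(\theta_4^2-a_4^2)$. For $\theta_4=\frac35,\frac45,\frac65,\frac75$ this is $2,6,14,18$. An equation has six labelings, or two if it has a symmetry of order $3$. So these values agree with the $1,1,3,3$ basic icosahedral triangles listed in \cite{CWW} for the Lam\'e parameters $\frac1{10},\frac3{10},\frac7{10},\frac9{10}$.

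\subsection{The Miranda--Persson partitions}
Vidunas and Filipuk \cite[\S5.3]{VF} single out $17$ unrealizable patterns of degree $24$ from \cite{MP} that their method could handle only with a classification of Heun equations with finite monodromy. Twelve of them are instances of Theorem \ref{th:poly}. Six fall under part (a), three under row VI of Table \ref{tab:fam}, and two under row III. The twelfth, $6+5+5+4+2+2$, is in Table \ref{tab:spor}. The other five have the dihedral type $(2,2,3)$, and \eqref{eq:count} vanishes for them. For example, $7+7+5+2+2+1$ has $d=4$, $\Theta=31$ and $\sum\sigma^2=124$.

\end{document}
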